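# Forest polytopes from vertex rankings: a short proof of the separator bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aprile, Fiorini, Huynh, Joret and Wood proved that, in a hereditary graph class with balanced separators of size $O(n^\beta)$, where $0<\beta<1$, forest polytopes have extension complexity $O(n^{1+\beta})$. We give a simpler proof. To each labelling of the vertices we attach one explicit linear system. It implies all of Edmonds' inequalities, whatever the labelling, and every forest satisfies it if the labelling is a vertex ranking. Separators are then needed only to count labels and edges. The proof is self-contained.

## 1. Introduction

Graphs are finite and simple. Let $G=(V,E)$ have $n$ vertices and $m$ edges. We write $E(U)$ for the set of edges with both ends in $U$, and $x(S)=\sum_{e\in S}x_e$.

The *forest polytope* $P(G)\subseteq\mathbb R^E$ is the convex hull of the characteristic vectors of the forests of $G$. The *extension complexity* $\operatorname{xc}(P)$ of a polytope $P$ is the least number of inequalities in a system of linear equations and inequalities whose solution set projects onto $P$. For connected $G$, adding the equation $x(E)=n-1$ to $P(G)$ gives the spanning tree polytope, so all our upper bounds hold for that polytope too.

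An *$\alpha$-balanced separator* of an $s$-vertex graph is a vertex set $X$ such that the other vertices can be partitioned into two *sides* $A,B$, possibly empty, with $|A|,|B|\le\alpha s$ and no edge between $A$ and $B$.

**Theorem 1.** *Let $\alpha,\beta\in(0,1)$ and $c>0$. Suppose that, for every $s$, every $s$-vertex induced subgraph of $G$ has an $\alpha$-balanced separator of size at most $cs^\beta$. Then*
$$
\operatorname{xc}(P(G))\;\le\;\frac{4c}{1-\alpha^\beta}\,m\,n^{\beta}\;=\;O_{\alpha,\beta,c}\bigl(n^{1+\beta}\bigr).
$$

The case $\alpha=\frac12$ is the main theorem of Aprile, Fiorini, Huynh, Joret and Wood [2, Theorem 2]. It includes their refined bound $O(cdn^{1+\beta})$ when $m\le dn$ [2, Theorem 6]. Every $K_t$-minor-free graph on $s$ vertices has a $\frac23$-balanced separator of size at most $t^{3/2}s^{1/2}$ [1]. So the case $\alpha=\frac23$ gives their bound $O(n^{3/2})$ for proper minor-closed classes.

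### Previous work

For spanning tree polytopes, Wong [14] and Martin [10] proved the general bound $O(nm)$, and Williams [13] proved $O(n)$ for planar graphs. Fiorini, Huynh, Joret and Pashkovich [6] used a vertex-deletion lemma to obtain $O(n^{3/2})$ for bounded genus. In the other direction, Pelleriti and Pokutta [12] recently proved a superquadratic lower bound for complete graphs.

The only proofs of the separator bound that I know are the two in [2].

- The first, which is the simpler one, adds a universal vertex and proves an identity expressing $P(G)$ through $P(G-r)$ and an auxiliary polytope. It iterates this identity over the vertices $r$ of a separator, splits the remaining polytope as a Cartesian product, and solves a recurrence for the extension complexity.
- The second runs a randomized communication protocol on a separator tree. It uses the correspondence between protocols and extended formulations [5], and a reduction to connected vertex sets.

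Both quote Edmonds' description of $P(G)$ [4], and both obtain $m=O(n)$ from the Dvořák–Norin theorem on polynomial expansion [3]. A further lemma, proved with path decompositions, converts $\alpha$-balanced separators into $\frac12$-balanced ones.

### What is new

The contribution is the system in Section 2 and its two-paragraph verification. Like Martin's formulation and the one in [2], it is built from fractional orientations. The difference is that one orientation serves many roots at once, namely all the vertices with a given label. Edmonds' inequality for a set $U$ can then be read off from the largest label in $U$, with no reference to separators or connectivity.

This removes the universal vertex, the deletion identity, the product lemma, and all induction on polytopes. Any balance ratio works directly, so the rebalancing lemma is not needed either. The exponent $1+\beta$ is unchanged.

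The remaining ingredients are three classical facts. We prove them in Section 3, so that Theorem 1 depends on no cited result.

## 2. The formulation

Given a labelling $\ell:V\to\{1,\dots,h\}$, put $V_i=\{v:\ell(v)\le i\}$. The labelling is a *ranking* if, for each $i$, no path in $G[V_i]$ joins two distinct vertices of label $i$.

We impose the following condition on $x\in\mathbb R^E$.

> For each $i$, every edge $e$ of $G[V_i]$ can split its weight $x_e$ between its two ends so that each vertex receives at most $1$ in total, and the vertices of label $i$ receive nothing.

Formally, for each $i=1,\dots,h$, introduce variables $y^i_{e,v}\ge0$ for $e\in E(V_i)$ and $v\in e$, and require
$$
\begin{aligned}
y^i_{e,u}+y^i_{e,v}&=x_e &&\text{for } e=uv\in E(V_i),\\[2pt]
\sum_{e\in E(V_i):\,v\in e}y^i_{e,v}&\le
\begin{cases}1&\text{if }\ell(v)<i\\ 0&\text{if }\ell(v)=i\end{cases}
&&\text{for } v\in V_i .
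\end{aligned}
\tag{$*$}
$$
For each $i$ there are at most $2m$ sign constraints. There are also at most $2m$ vertex constraints, once those with an empty sum are omitted. So $(*)$ has at most $4mh$ inequalities.

**Proposition 2.** *If $\ell$ is a ranking, then the solution set of $(*)$ projects onto $P(G)$. Hence $\operatorname{xc}(P(G))\le4mh$.*

*Proof.* Let $F\subseteq E$ be a forest, and fix $i$. Each tree of $(V_i,F\cap E(V_i))$ contains at most one vertex of label $i$. Root the tree at that vertex if it exists, and anywhere otherwise. Let each edge of the tree give its unit weight to its end farther from the root. Roots receive $0$ and the other vertices receive $1$. So the projection contains the characteristic vector of every forest, and by convexity it contains $P(G)$.

Conversely, let $(x,y)$ satisfy $(*)$. Then $x\ge0$, since $V_h=V$. Let $U\subseteq V$ be nonempty, and let $i$ be the largest label in $U$. Then $U\subseteq V_i$, so at level $i$ the edges of $E(U)$ give all their weight to vertices of $U$. Each of these vertices receives at most $1$, and at least one receives nothing. Thus $x(E(U))\le|U|-1$. These are Edmonds' inequalities, so $x\in P(G)$ (Fact A below). ∎

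*Proof of Theorem 1.* The graph $G$ has a ranking with $h\le cn^\beta/(1-\alpha^\beta)$ (Fact B), and $m=O_{\alpha,\beta,c}(n)$ (Fact C). Apply Proposition 2. ∎

## 3. The classical facts

Fact A and its greedy proof are due to Edmonds [4]. Fact B is the standard nested dissection bound; see [8, 9]. Fact C goes back to Lipton, Rose and Tarjan [9], and the convergent-product argument below is in the style of Fox and Pach [7]. Facts A and C are also used in [2], where they are quoted rather than proved.

**Fact A.** *If $x\ge0$ and $x(E(U))\le|U|-1$ for every nonempty $U\subseteq V$, then $x\in P(G)$.*

*Proof.* It suffices to find, for each $w\in\mathbb R^E$, a forest $F$ with $w\cdot x\le w(F)$, since then no hyperplane strictly separates $x$ from $P(G)$. Build $F$ by scanning the edges of positive weight from heaviest to lightest, keeping each edge that creates no cycle.

For $t\ge0$, the set $E_t=\{e:w_e>t\}$ is an initial segment of the scan. So $F\cap E_t$ consists of a spanning tree of each component of $(V,E_t)$. Summing the hypothesis over the vertex sets $U$ of these components gives $x(E_t)\le\sum_U(|U|-1)=|F\cap E_t|$. Hence
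$$
w\cdot x\le\int_0^\infty x(E_t)\,dt\le\int_0^\infty|F\cap E_t|\,dt=w(F).\qquad∎
$$

**Fact B.** *Under the hypothesis of Theorem 1, $G$ has a ranking with at most $Kn^\beta$ labels, where $K=c/(1-\alpha^\beta)$.*

*Proof.* Use induction on $n$, the case $n=0$ being trivial. Take a separator $X$ as in the hypothesis. Rank each of its two sides with labels from $\{1,\dots,k\}$, where $k\le K(\alpha n)^\beta$, and give the vertices of $X$ the distinct labels $k+1,\dots,k+|X|$. A path whose labels are all at most $k$ stays in one side, so this is a ranking. It uses at most $K\alpha^\beta n^\beta+cn^\beta=Kn^\beta$ labels. ∎

**Fact C.** *Under the hypothesis of Theorem 1, $m=O_{\alpha,\beta,c}(n)$.*

*Proof.* The *density* of a nonempty graph is its number of edges divided by its number of vertices. Put $\gamma=(1+\alpha)/2$, and choose $n_0\ge2$ such that $\alpha s+cs^\beta\le\gamma s$ for all $s\ge n_0$.

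Let $H$ be an induced subgraph with $s\ge n_0$ vertices, and take a separator $X$ of $H$ as in the hypothesis, with sides $A,B$. The graphs $H[A\cup X]$ and $H[B\cup X]$ cover the edges of $H$. They have at most $\gamma s$ vertices each, and at most $s+cs^\beta$ in total. So passing from $H$ to the denser of the two (ignoring one with no vertices) divides the density by at most $1+cs^{\beta-1}$.

Start from $G$ and repeat this step until fewer than $n_0$ vertices remain. The density is then less than $n_0$. Read backwards, the sizes $s$ at which steps were taken are at least $1,\gamma^{-1},\gamma^{-2},\dots$. Therefore
$$
\frac mn\le n_0\prod_{j\ge0}\bigl(1+c\gamma^{j(1-\beta)}\bigr)\le n_0\exp\Bigl(\frac{c}{1-\gamma^{1-\beta}}\Bigr).\qquad∎
$$

## 4. Remarks

**Treedepth.** The least number of labels in a ranking of $G$ is the treedepth $\operatorname{td}(G)$ [11, Chapter 6]. So Proposition 2 gives
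$$
\operatorname{xc}(P(G))\le4m\operatorname{td}(G)\qquad\text{for every graph }G.
$$
This bound is not stated in [2], although up to a constant it can also be extracted by iterating the deletion and product lemmas there. Giving all vertices distinct labels recovers the Wong–Martin bound $O(nm)$.

**Only rankings work.** The second half of the proof of Proposition 2 holds for every labelling. The first half requires a ranking. Indeed, suppose that a path in $G[V_i]$ with $k\ge1$ edges has both ends labelled $i$. At level $i$ its vertices can receive at most $k-1$ in total, so $(*)$ excludes the characteristic vector of this path. Thus $(*)$ describes $P(G)$ if and only if $\ell$ is a ranking.
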